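\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dep}{\operatorname{dp}}

\begin{document}
\title{Spherical vectors and boundary conditions for quantum spin flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every KMS state of a finite-range quantum spin system on $\Z^d$, at any temperature, is a thermodynamic limit of finite-volume Gibbs states with boundary terms. This answers a question of Matsui for such systems. On cubes, a boundary layer of polylogarithmic width suffices. On a suitable van Hove sequence, the width can be the range of the interaction and the norm can be of surface order. We also show that the narrower boundary conditions of Israel and Simon can miss a translation-invariant pure phase. The main result is an analogue of the approximation theorem for spherical representations, for flows that do not preserve the local algebras.
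\end{abstract}

\tableofcontents

\section{Introduction}

In classical statistical mechanics, phases are selected by boundary conditions. Every extreme Gibbs measure is a limit of finite-volume Gibbs measures with a frozen exterior configuration \cite[Theorem 7.12]{Georgii}, although a non-extreme one need not be \cite{Coquille}. The same principle appears in representation theory as the ergodic method of Vershik and Kerov. Ueda \cite{Ueda} placed that method in the theory of $C^*$-flows. He identified a KMS state on $A$ with a \emph{spherical vector}, a vector on which the left and right actions of $A$ agree up to an imaginary time shift. He then proved that the extreme locally normal KMS states of an inductive flow are limits of Gibbs states of the finite levels \cite[Theorems 3.8 and 7.8]{Ueda}. The flow is assumed there to preserve each level, which the dynamics of a quantum spin system does not do.

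For quantum spin systems the corresponding question has a long history. The Gibbs condition of Araki and Ion \cite{AI} is equivalent to the KMS condition, but it perturbs the unknown infinite-volume state instead of a finite-volume Hamiltonian. Israel \cite{Israel} and Simon \cite{Simon} proposed to define boundary conditions by evaluating the surface energy in a state of the exterior. Fannes and Werner \cite{FW} showed, for finite systems, that mixtures of the resulting Gibbs states do not exhaust the restrictions of equilibrium states. Matsui asked whether every KMS state is a thermodynamic limit of finite-volume Gibbs states with suitable boundary conditions for the Hamiltonians. His question is reproduced and discussed in \cite[section 1]{ABL}. As noted in \cite{XF}, the classical theorem has had no quantum counterpart even for extreme KMS states.

The obvious candidate for a boundary term is the difference between the local Hamiltonian and the effective Hamiltonian of the restricted state. Effective Hamiltonians are well controlled in one dimension \cite{KB,Kuwahara}, where the KMS state is unique. In general this difference can be of volume order, as Wesle's recent example of a nonregular KMS state shows \cite{Wesle}; see also \cite{Pettinari}. The closest results we know of that hold at all temperatures and in all dimensions are the local Markov estimates of Chen--Rouz\'e \cite{CR} and Yang \cite{Yang}. The sharper of them bounds the conditional mutual information across a layer of width $r$ around $\Lambda$ by a multiple of $\exp(c|\partial\Lambda|-c'r)$. For a cube in dimension $d\geq2$, this is small only when the layer is about as wide as the cube or wider.

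In this paper we answer Matsui's question affirmatively for all finite-range interactions, with no assumption of translation invariance, extremality or clustering. Theorem \ref{main} approximates the restriction of any KMS state to any finite set $\Lambda$, within $\varepsilon$ in relative entropy, by a Gibbs state whose boundary term lives in a layer of width $c(\log(|\Lambda|/\varepsilon))^{d+2}$. Corollary \ref{limits} identifies the KMS states with the thermodynamic limits along one van Hove sequence, for boundary terms whose width is the range of the interaction. Theorem \ref{example} shows that the Israel--Simon class is too small for such a statement.

One of our estimates can be phrased in Ueda's picture of a KMS state as a spherical vector. When the flow does not preserve a subalgebra, the restricted spherical representation embeds in the original one only up to a defect. In section 3 we show that this defect changes expectation values only to second order. The argument uses the rotated Petz maps of \cite{JRSWW} and a resolvent identity of the kind used in \cite{CV,Yang}. In section 4 we turn the estimate into an explicit boundary term by means of local thermodynamic stability \cite{AS}. The idea of passing from recovery maps to Gibbs states appears in \cite{KB}. In section 5 the proof is completed by a penalized minimization, in the spirit of Ekeland's principle and of hole-filling in elliptic regularity.

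\section{Setup and notations}

We equip $\Z^d$ with the sup-distance and put a copy of $M_q(\mathbb{C})$ at each site. The algebra of $X\subset\Z^d$ is $\A_X$, and $\A:=\A_{\Z^d}$. States of finite regions are identified with density matrices, and subscripts denote restrictions. We write $S(\sigma)$ for the entropy and $S(\sigma\Vert\rho)$ for the relative entropy. Their standard properties can be found in \cite{OP}.

Fix an integer $R\geq1$. A \emph{term} is a non-empty set $X\subset\Z^d$ of diameter at most $R$, so that $|X|\leq\kappa:=(R+1)^d$. An interaction assigns to each term a self-adjoint $\Phi(X)\in\A_X$ with $\Vert\Phi(X)\Vert\leq J$. It generates a flow $\alpha^t$ on $\A$, and the local elements form a core for the generator \cite[Theorem 6.2.4]{BR}. We fix $\beta>0$ and write $K_\beta(\alpha^t)$ for the set of KMS states. \emph{The letter $c$ denotes positive constants that depend only on $d,q,R,\beta J$ and may change from line to line.}

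Put $h_X:=\beta\Phi(X)$. For a finite non-empty $\Lambda\subset\Z^d$, let $H_\Lambda$ be the sum of the $h_X$ with $X\subset\Lambda$. Let $W_\Lambda$ be the sum of those with $X$ meeting both $\Lambda$ and $\Lambda^c$. Set
\[
\dep(x):=\operatorname{dist}(x,\Lambda^c),\qquad
\partial_r\Lambda:=\{x\in\Lambda\,;\dep(x)\leq r\},\qquad
\partial\Lambda:=\partial_R\Lambda .
\]
For a self-adjoint $b\in\A_\Lambda$, the Gibbs state with boundary term $b$ is
\[
\gamma_{\Lambda,b}:=e^{-H_\Lambda-b}/\Tr e^{-H_\Lambda-b}.
\]
When necessary we extend it to $\A$ by the tracial state on $\A_{\Lambda^c}$.

Let $\omega\in K_\beta(\alpha^t)$. The Gibbs condition \cite[Theorem 6.2.18]{BR} says that the normalized Araki perturbation of $\omega$ that removes $W_\Lambda$ is a product $\psi=\gamma_{\Lambda,0}\otimes\varphi$, where $\varphi$ is a state on $\A_{\Lambda^c}$. Both $\omega$ and $\psi$ are faithful, being KMS states of a simple algebra. By the perturbation formula for relative entropy \cite{Araki}, \cite[chapter 12]{OP}, there is a real $k$ with $|k|\leq\Vert W_\Lambda\Vert$ such that
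\begin{equation}\label{pert}
S(\tau\Vert\psi)+\tau(W_\Lambda)=S(\tau\Vert\omega)+k
\end{equation}
for every state $\tau$ on $\A$. For a finite $C\subset\Lambda^c$ with $W_\Lambda\in\A_{\Lambda\cup C}$ and a state $\tau$ on $\A_{\Lambda\cup C}$, define
\[
\mathcal{F}_C(\tau):=\tau(H_\Lambda+W_\Lambda-\log\varphi_C)-S(\tau).
\]
The following lemma contains all that we need about $\omega$.

\begin{lemma}\label{kms}
The following hold:
\begin{itemize}
\item[(1)] $\delta_C:=\mathcal{F}_C(\omega_{\Lambda\cup C})-\min\mathcal{F}_C$ tends to $0$ as $C\nearrow\Lambda^c$.
\item[(2)] $\omega_Y\geq e^{-c|Y|}$ for every finite $Y$.
\item[(3)] There is $\theta\in(0,1]$, depending only on $d,q,R,\beta J$, such that $\Tr\omega_Y^{1+\theta}\psi_Y^{-\theta}\leq e^{c|\partial\Lambda|}$ for every finite $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (1): Up to an additive constant, $\mathcal{F}_C$ is the function
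\[
G_C(\tau):=S(\tau_{\Lambda\cup C}\Vert\psi_{\Lambda\cup C})+\tau(W_\Lambda),
\]
which is continuous on the state space of $\A$. By martingale convergence of relative entropy and \eqref{pert}, $G_C(\tau)$ increases to $S(\tau\Vert\omega)+k\geq k$. Compactness gives $\min G_C\to k$, while $G_C(\omega)\leq k$.

Item (2): Use \eqref{pert} with $Y$ in place of $\Lambda$ and $\tau=p\otimes\varphi$, where $p$ is a pure state on $\A_Y$. By monotonicity,
\[
-p(\log\omega_Y)\leq S(\tau\Vert\omega)\leq S(p\Vert\gamma_{Y,0})+2\Vert W_Y\Vert\leq c|Y|.
\]

Item (3): The commutator estimate in \cite[Theorem 6.2.4]{BR} gives $\theta\in(0,1]$ such that each $h_X$ is analytic for $\alpha^{-\beta z}$ on $|z|\leq\theta$, with norm at most $c$ there. The cocycle $u_t=[D\psi:D\omega]_t$ solves $u_t'=iu_t\alpha^{-\beta t}(W_\Lambda-k)$. Its Dyson series therefore converges on $|z|\leq\theta$, with $\Vert u_z\Vert\leq e^{c|\partial\Lambda|}$. Since $\Delta_{\psi,\omega}^{it}\xi_\omega=u_t\xi_\omega$ for the GNS vector $\xi_\omega$, we get $\Vert\Delta_{\psi,\omega}^{-\theta/2}\xi_\omega\Vert^2\leq e^{c|\partial\Lambda|}$. This quasi-entropy decreases under restriction \cite{Petz}, and on $\A_Y$ it is the stated trace.
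\end{proof}

\section{Restrictions of spherical vectors}

In this section $\Lambda$ and $C$ are disjoint finite sets, and $\rho$ is any faithful state on $\A_{\Lambda\cup C}$. For a positive matrix $\sigma\in\A_{\Lambda\cup C}$, not necessarily normalized, put
\[
f(\sigma):=S(\sigma)-S(\sigma_\Lambda),\qquad
\dd(\sigma):=-f(\sigma)-\Tr\sigma(\log\rho-\log\rho_\Lambda).
\]
Both functions are continuous and homogeneous of degree one. For a state $\sigma$, the first is the conditional entropy of $C$ given $\Lambda$, and the second equals $S(\sigma\Vert\rho)-S(\sigma_\Lambda\Vert\rho_\Lambda)$. Hence $\dd\geq0$. If $\rho=\sigma+\sigma'$ with $\sigma,\sigma'\geq0$, then
\begin{equation}\label{split}
\dd(\sigma)\leq\dd(\sigma)+\dd(\sigma')=f(\rho)-f(\sigma)-f(\sigma').
\end{equation}

Let $p(t)$ be the probability density on $\mathbb{R}$ proportional to $e^{-t^2}/\cosh^2(\pi t)$. With $z=\frac12+it$, define
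\begin{equation}\label{rec}
\Rec(x):=\int_{\mathbb{R}}p(t)\,\rho^{z}\rho_\Lambda^{-z}\,x\,\rho_\Lambda^{-\bar z}\rho^{\bar z}\,dt,\qquad x\in\A_\Lambda .
\end{equation}
This is a channel (a trace-preserving completely positive map) from $\A_\Lambda$ to $\A_{\Lambda\cup C}$, and $\Rec(\rho_\Lambda)=\rho$. The Gaussian factor in $p$ is chosen for the sake of the next lemma.

\begin{lemma}\label{hilbert}
Let $w>0$ be a function on $\mathbb{R}$ whose logarithm is $1$-Lipschitz. Let $a$ be a bounded Lipschitz function from $\mathbb{R}$ to a finite-dimensional Hilbert space. Put
\[
(Ta)(y):=\int_{\mathbb{R}}\mathsf{k}(s)\,(a(y)-a(y+s))\,ds,\qquad \mathsf{k}(s):=\frac{e^{-s^2/4}}{2\sinh(s/2)}.
\]
Then $\int\Vert Ta\Vert^2w\,dy\leq c_0\int\Vert a\Vert^2w\,dy$ with a universal constant $c_0$.
\end{lemma}

\begin{proof}
Put $g=w^{1/2}a$. Since $\mathsf{k}$ is odd, $-w(y)^{1/2}(Ta)(y)$ equals
\[
\mathrm{p.v.}\!\int \mathsf{k}(s)g(y+s)\,ds+\int \mathsf{k}(s)\Big(\frac{w(y)^{1/2}}{w(y+s)^{1/2}}-1\Big)g(y+s)\,ds .
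\]
The first operator is bounded on $L^2$, because $\mathsf{k}$ differs from the truncated Hilbert kernel $s^{-1}\mathbf{1}_{|s|\leq1}$ by an integrable function. The second is bounded by Young's inequality, because $|\mathsf{k}(s)|(e^{|s|/2}-1)$ is integrable.
\end{proof}

For invertible $\sigma$, regard $\A_{\Lambda\cup C}$ as a Hilbert--Schmidt space with left and right multiplications. The vector $\xi:=\sigma^{1/2}$ satisfies $x\xi=\xi\,(\sigma^{-1/2}x\sigma^{1/2})$, which is the spherical relation of \cite[Definition 3.1]{Ueda}. Likewise $\xi_0:=\sigma_\Lambda^{1/2}$ is spherical for $\A_\Lambda$. The map
\[
V:x\xi_0\mapsto x\xi,\qquad x\in\A_\Lambda,
\]
is an isometry intertwining the left actions. We compare the two spherical structures, relative to $\rho$, through
\[
\Delta(x):=\rho x\sigma^{-1},\qquad\Delta_0(x):=\rho_\Lambda x\sigma_\Lambda^{-1},\qquad D:=\Delta V-V\Delta_0 .
\]
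The \emph{defect} $D$ vanishes when $\sigma=\rho$ and the modular flow preserves $\A_\Lambda$, which is the situation of an inductive flow. In general one only has $V^*\Delta V=\Delta_0$, that is, $V^*D=0$. This is enough to make the following estimate linear in $\dd$, whereas a trace-norm recovery bound would give only its square root.

\begin{proposition}\label{second}
There is a universal constant $c_1$ such that, for every $\sigma\geq0$ and every unitary $u\in\A_\Lambda$,
\[
|\Tr\sigma(\Rec^*(u)-u)|\leq c_1\big(\dd(\sigma)+\dd(u\sigma u^*)+\dd(u^*\sigma u)\big).
\]
\end{proposition}

\begin{proof}
By continuity we may take $\sigma$ invertible. Put
\[
\eta_t:=\Delta^zV\Delta_0^{-z}\xi_0=\rho^z\rho_\Lambda^{-z}\sigma_\Lambda^z\sigma^{-it},\qquad e_t:=\eta_t-\xi,\qquad e:=\int p(t)e_t\,dt .
\]
Then $\int p(t)\eta_t\eta_t^*\,dt=\Rec(\sigma_\Lambda)$ and $\Vert\eta_t\Vert=\Vert\xi\Vert$. The latter gives $\Vert e_t\Vert^2=-2\operatorname{Re}\langle\xi,e_t\rangle$. Expanding $\langle\eta_t,u\eta_t\rangle-\langle\xi,u\xi\rangle$ and integrating, we obtain
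\[
|\Tr\sigma(\Rec^*(u)-u)|\leq2|\langle\xi,e\rangle|+|\langle u\xi,e\rangle|+|\langle u^*\xi,e\rangle| .
\]
It is thus enough to show that, for every unitary $v\in\A_\Lambda$,
\begin{equation}\label{goal}
|\langle v\xi,e\rangle|\leq\mathrm{const}\cdot\dd(v\sigma v^*)^{1/2}\,\dd(\sigma)^{1/2}.
\end{equation}

Write $g_\lambda:=(\Delta_0+\lambda)^{-1}$ for $\lambda>0$. We have $(\Delta+\lambda)^{-1}V=Vg_\lambda-(\Delta+\lambda)^{-1}Dg_\lambda$. Using this identity, its adjoint and $V^*D=0$, we find
\[
G(\lambda):=V^*(\Delta+\lambda)^{-1}V-g_\lambda=g_\lambda D^*(\Delta+\lambda)^{-1}Dg_\lambda .
\]
Also $\int_0^\infty G(\lambda)\,d\lambda=\log\Delta_0-V^*(\log\Delta)V$. Evaluating this at $v\xi_0$ gives
\begin{equation}\label{loss}
\int_0^\infty\Vert(\Delta+\lambda)^{-1/2}Dg_\lambda v\xi_0\Vert^2\,d\lambda=\dd(v\sigma v^*).
\end{equation}

Next put $m_t:=\pi^{-1}\sin(\pi z)=\pi^{-1}\cosh(\pi t)$. For $x>0$,
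\[
x^z=m_t\int_0^\infty\lambda^z\Big(\frac1\lambda-\frac1{x+\lambda}\Big)d\lambda,\qquad
x^{-z}=m_t\int_0^\infty\frac{\mu^{-z}}{x+\mu}\,d\mu .
\]
The first formula gives
\[
V^*e_t=(V^*\Delta^zV-\Delta_0^z)\Delta_0^{-z}\xi_0=-m_t\int_0^\infty G(\lambda)\lambda^z\Delta_0^{-z}\xi_0\,d\lambda .
\]
Let $a(y):=Dg_{e^y}\xi_0$, a bounded Lipschitz function. The second formula, the resolvent identity and the substitution $\mu=\lambda e^s$ give, for $\lambda=e^y$,
\[
Dg_\lambda\lambda^z\Delta_0^{-z}\xi_0=m_t\int_{\mathbb{R}}e^{-its}\,\frac{a(y)-a(y+s)}{2\sinh(s/2)}\,ds .
\]
Now $p(t)m_t^2$ is a multiple of $e^{-t^2}$, whose Fourier transform is a multiple of $e^{-s^2/4}$. All the integrals converge absolutely, so
\[
\langle v\xi,e\rangle=-\mathrm{const}\int_0^\infty\big\langle Dg_\lambda v\xi_0,(\Delta+\lambda)^{-1}(Ta)(\log\lambda)\big\rangle\,d\lambda .
\]
On the eigenspace of $\Delta$ with eigenvalue $\delta$, apply Lemma \ref{hilbert} with $w(y)=e^y/(\delta+e^y)$. Summing over $\delta$ and using \eqref{loss} with $v=1$, we get
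\[
\int_0^\infty\Vert(\Delta+\lambda)^{-1/2}(Ta)(\log\lambda)\Vert^2\,d\lambda\leq c_0\,\dd(\sigma).
\]
The Cauchy--Schwarz inequality and \eqref{loss} now yield \eqref{goal}.
\end{proof}

\section{Construction of boundary terms}

We return to $\omega$, $\Lambda$ and $C$ of section 2 and write $\hat\omega:=\omega_{\Lambda\cup C}$. The plan is to erase the interior of $\Lambda$, rebuild $C$ from what is left by $\Rec$, and then put the interior back. The erased region has a random frontier, so that a local change next to the frontier can be absorbed into the randomness.

\subsection{Random erasure}
Fix an integer $m>\kappa$ and put $\ell:=Rm$. Call two sites adjacent if their distance is at most $R$, and let $\nu:=(2R+1)^d$. There are at most $\nu^{2(j-1)}$ connected sets of $j$ sites containing a given site, as one sees by walking around a spanning tree.

For each site $y$, independently, choose a random connected set $F_y\ni y$ with at most $m$ sites, with probability proportional to $(2\nu^2)^{1-|F_y|}$. The normalizing sum is at least $1$, so
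\begin{equation}\label{tail}
\mathbb{P}(|F_y|>m-\kappa)\leq2^{1+\kappa-m}.
\end{equation}
Every site of $F_y$ is at distance less than $\ell$ from $y$.

Let $K_0:=\Lambda\setminus\partial_{\ell+R}\Lambda$. For $K\subset K_0$ the random set $F_K:=\bigcup_{y\in K}F_y$ satisfies $K\subset F_K\subset\Lambda\setminus\partial\Lambda$. Let $E_F$ be the trace-preserving conditional expectation that erases the sites of $F$. It is self-adjoint with respect to the trace. Put
\[
N_K:=\E[E_{F_K}],\qquad\rho^K:=N_K(\hat\omega),\qquad I(K):=f(\rho^K)-f(\hat\omega).
\]
The state $\rho^K$ is faithful, and $N_K$ takes values in the operators that are trivial on $K$. For disjoint sets we have $N_{K\cup K'}=N_KN_{K'}$. The number $I(K)$ is the decrease of the mutual information between $\Lambda$ and $C$ under $N_K$. Thus it is increasing in $K$, and
\begin{equation}\label{Ibound}
0\leq I(K)\leq2|\Lambda|\log q .
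\end{equation}

\subsection{The boundary term}
Fix $K\subset K_0$. Abbreviate $F=F_K$, $N=N_K$ and $\rho=\rho^K$, and let $\Rec$ be the channel \eqref{rec} of this $\rho$. Take a copy $\Lambda'$ of $\Lambda$ in its tracial state $\iota$, and let $U_F$ exchange the sites of $F$ with their copies. Define a channel from $\A_\Lambda$ to $\A_{\Lambda\cup C}$ by
\[
\Theta(\sigma):=\E\,\Tr_{\Lambda'}\Big[U_F\,(\Rec\otimes\mathrm{id}_{\Lambda'})\big(U_F(\sigma\otimes\iota)U_F\big)\,U_F\Big].
\]

\begin{lemma}\label{glue}
The following hold:
\begin{itemize}
\item[(1)] $S(\Theta\sigma)-S(\sigma)\geq S(\Rec N\sigma)-S(N\sigma)$ for every state $\sigma$ on $\A_\Lambda$.
\item[(2)] $\Theta^*(x)=N\Rec^*(x)$ for $x\in\A_{\partial\Lambda\cup C}$.
\item[(3)] Let $X\subset\Lambda$ be a term. For each $Y\subset X$ write $h_X=\sum_ia_{Y,i}\,v_{Y,i}$ with $a_{Y,i}\in\A_Y$ and $v_{Y,i}\in\A_{X\setminus Y}$. Then
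\[
\Theta^*(h_X)=\E\sum_ia_{F\cap X,i}\,E_F\big(\Rec^*(v_{F\cap X,i})\big).
\]
In particular, $\Theta^*(h_X)$ is supported in $X\cup(\Lambda\setminus K)$, and it equals $h_X$ if $X\subset K$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (1): Record $F$ in a classical register, and let
\[
\sigma^\sharp:=\E\big[\,|F\rangle\langle F|\otimes U_F(\sigma\otimes\iota)U_F\,\big].
\]
Its restriction to $\Lambda$ is $N\sigma$. Its entropy is $S(\sigma)+h$, where $h$ is the Shannon entropy of $F$ plus $|\Lambda|\log q$. Let $\tau^\sharp$ result from applying $\Rec$ to the factor $\Lambda$. A channel on the conditioning system increases conditional entropy, so
\[
S(\tau^\sharp)-S(\Rec N\sigma)\geq S(\sigma^\sharp)-S(N\sigma).
\]
Now apply the unitary $U_F$, controlled by the register, to $\tau^\sharp$. Subadditivity gives $S(\tau^\sharp)\leq S(\Theta\sigma)+h$, and the claim follows.

Items (2) and (3): Take $a\in\A_F$ and $v\in\A_{(\Lambda\setminus F)\cup C}$, and follow $av$ through the adjoints of the maps defining $\Theta$. The first exchange moves $a$ to $\Lambda'$. Then $v$ becomes $\Rec^*(v)$. The second exchange moves $a$ back and moves the $F$-part of $\Rec^*(v)$ to $\Lambda'$, where it is averaged by $\iota$. The result is $aE_F(\Rec^*(v))$.
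\end{proof}

We define the boundary term and the \emph{energy defect} of $K$ by
\begin{align}
b_K&:=\Theta^*(H_\Lambda)-H_\Lambda+N\big(\Rec^*(W_\Lambda-\log\varphi_C+\log\rho)-\log\rho_\Lambda\big),\label{bK}\\
\mathcal{E}(K)&:=\omega\big(\Theta^*(H_\Lambda)-H_\Lambda\big).\notag
\end{align}

\begin{proposition}\label{boundary}
The self-adjoint element $b_K\in\A_\Lambda$ is supported within distance $R$ of $\Lambda\setminus K$, and
\begin{itemize}
\item[(1)] $S(\omega_\Lambda\Vert\gamma_{\Lambda,b_K})+I(K)\leq\mathcal{E}(K)+\delta_C$,
\item[(2)] $\Vert b_K\Vert\leq c|\Lambda\setminus K|$.
\end{itemize}
\end{proposition}

\begin{proof}
The support is read off from Lemma \ref{glue}(3) and the range of $N$.

Item (1): Let $\sigma$ be a state on $\A_\Lambda$. Since $\Rec\rho_\Lambda=\rho$, monotonicity gives $S(\Rec N\sigma\Vert\rho)\leq S(N\sigma\Vert\rho_\Lambda)$, that is,
\[
S(N\sigma)-S(\Rec N\sigma)\leq\sigma\big(N(\Rec^*(\log\rho)-\log\rho_\Lambda)\big).
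\]
Together with Lemma \ref{glue}(1),(2), this shows
\[
\mathcal{F}_C(\hat\omega)-\delta_C\leq\mathcal{F}_C(\Theta\sigma)\leq\sigma(H_\Lambda+b_K)-S(\sigma).
\]
Minimizing over $\sigma$, we get $\log\Tr e^{-H_\Lambda-b_K}\leq\delta_C-\mathcal{F}_C(\hat\omega)$.

On the other hand, $N\omega_\Lambda=\rho_\Lambda$, and $\rho$ agrees with $\omega$ on $\A_{\partial\Lambda\cup C}$. Hence
\begin{align*}
\omega(H_\Lambda+b_K)-S(\omega_\Lambda)
&=\mathcal{E}(K)+\omega(H_\Lambda+W_\Lambda-\log\varphi_C)-f(\rho)-S(\omega_\Lambda)\\
&=\mathcal{E}(K)+\mathcal{F}_C(\hat\omega)-I(K).
\end{align*}
Adding the two relations proves item (1).

Item (2): Put $Y:=\Lambda\setminus K$, which contains $\partial\Lambda$. Both $\Theta^*(H_\Lambda)-H_\Lambda$ and $W_\Lambda$ have norm at most $c|Y|$. The state $\rho$ is the product of the tracial state on $K$ and a state $\bar\rho$ on $Y\cup C$. Accordingly $\Rec=\mathrm{id}_K\otimes\bar\Rec$, where $\bar\Rec$ is the channel \eqref{rec} of $\bar\rho$. In \eqref{bK} we may replace $\log\rho$ and $\log\rho_\Lambda$ by $\log\bar\rho$ and $\log\bar\rho_Y$.

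Since $\bar\rho_Y$ is the image of $\omega_Y$ under a unital channel, Lemma \ref{kms}(2) gives $\Vert\log\bar\rho_Y\Vert\leq c|Y|$. It remains to prove $|\tau(M)|\leq c|Y|$, where $M:=\log\bar\rho-\log\varphi_C$ and $\tau:=\bar\Rec\sigma$ for an arbitrary state $\sigma$ on $\A_Y$. We have
\[
S(\tau\Vert\bar\rho)\leq S(\sigma\Vert\bar\rho_Y)\leq c|Y| .
\]
This gives the lower bound, because
\[
\tau(M)=S(\tau\Vert q^{-|Y|}1\otimes\varphi_C)-|Y|\log q-S(\tau\Vert\bar\rho)\geq-c|Y| .
\]

For the upper bound, let $\bar\psi$ be the restriction of $N\psi_{\Lambda\cup C}$ to $Y\cup C$. It is the product of a faithful state on $Y$ and $\varphi_C$, so $M\leq\log\bar\rho-\log\bar\psi$. The Gibbs variational principle and the Golden--Thompson inequality give
\[
\theta\,\tau(\log\bar\rho-\log\bar\psi)\leq S(\tau\Vert\bar\rho)+\log\Tr\bar\rho^{\,1+\theta}\bar\psi^{-\theta}.
\]
The last trace decreases under channels \cite{Petz}, so it is at most $e^{c|\partial\Lambda|}$ by Lemma \ref{kms}(3).
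\end{proof}

\subsection{The energy defect}
For a term $X$, put $K_X:=\{y\in K\,;\operatorname{dist}(y,X)>\ell\}$. We now bound the energy defect by the information gained when $K$ is shrunk locally.

\begin{proposition}\label{defect}
With the sum taken over the terms $X\subset\Lambda$ not contained in $K$,
\[
\mathcal{E}(K)\leq c\sum_X\big(I(K)-I(K_X)\big)+c|\Lambda|^22^{-m}.
\]
\end{proposition}

\begin{proof}
Terms contained in $K$ contribute nothing. Fix any other term $X\subset\Lambda$. By Lemma \ref{glue}(3),
\[
\omega(\Theta^*(h_X)-h_X)=\E\sum_i\omega\big(a_{F\cap X,i}\,E_F(\Rec^*(v_{F\cap X,i})-v_{F\cap X,i})\big).
\]
On the event $F\cap X=\emptyset$ the integrand is $\omega(E_F(\Rec^*(h_X)-h_X))$. The unrestricted expectation of this last quantity is $\rho(\Rec^*(h_X)-h_X)=0$. We may therefore replace its contribution by minus its expectation over $F\cap X\neq\emptyset$.

Expand the operators in fixed bases of positive contractions and of unitaries. Then $\omega(\Theta^*(h_X)-h_X)$ becomes a linear combination of at most $c$ quantities, with coefficients bounded by $c$, of the form
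\begin{equation}\label{piece}
\Tr\sigma(\Rec^*(u)-u),\qquad
\sigma=\E\big[\mathbf{1}_{F\cap X=Y}\,E_F(a^{1/2}\hat\omega a^{1/2})\big].
\end{equation}
Here $\emptyset\neq Y\subset X$, the element $a\in\A_Y$ satisfies $0\leq a\leq1$, and $u\in\A_X$ is unitary.

Let $K':=K\setminus K_X$ and $F':=F_{K'}$. Let $\mathcal{G}$ be the event that $|F_y|\leq m-\kappa$ for all $y\in K'$. By \eqref{tail}, inserting $\mathbf{1}_{\mathcal{G}}$ in the definition of $\sigma$ changes \eqref{piece} by at most $c|\Lambda|2^{-m}$. We insert it from now on.

The set $F_{K_X}$ never meets $X$ and is independent of $F'$. Consequently each of $\sigma$, $u\sigma u^*$ and $u^*\sigma u$ has the form
\[
\Psi(\rho^{K_X}),\qquad\Psi=\E\big[\mathbf{1}_{\mathcal{G}}\mathbf{1}_{F'\cap X=Y}\,E_{F'\setminus X}\big]\circ\Gamma ,
\]
where $\Gamma$ is a trace non-increasing completely positive map on $\A_X$. We claim that
\begin{equation}\label{dom}
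\Psi\leq c_2N_{K'},\qquad c_2:=(4\nu^2q^2)^\kappa ,
\end{equation}
in the completely positive order.

A comparison of Choi matrices gives $\Gamma\leq q^{2\kappa}E_X$. Hence
\[
\Psi\leq q^{2\kappa}\,\E\big[\mathbf{1}_{\mathcal{G}}\mathbf{1}_{F'\cap X\neq\emptyset}\,E_{F'\cup X}\big].
\]
Order the set $K'$. Given a configuration $(F_y)_{y\in K'}$ in the indicated event, take the first $y$ with $F_y\cap X\neq\emptyset$ and replace $F_y$ by $F_y\cup X$. This set is connected and has at most $m$ sites. The new configuration has union $F'\cup X$, and its probability is at least $(2\nu^2)^{-\kappa}$ times the old one. It has the same first index $y$, so it arises from at most $2^\kappa$ configurations. This proves \eqref{dom}.

Thus $\Psi_1:=\Psi/c_2$ and $\Psi_2:=N_{K'}-\Psi_1$ are completely positive maps on $\A_\Lambda$ whose sum is a channel. They satisfy $\rho=\Psi_1\rho^{K_X}+\Psi_2\rho^{K_X}$. Monotonicity of conditional entropy, applied to the channel $\Psi_1\oplus\Psi_2$, gives
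\[
f(\Psi_1\rho^{K_X})+f(\Psi_2\rho^{K_X})\geq f(\rho^{K_X}).
\]
By \eqref{split} and homogeneity,
\[
\dd(\Psi\rho^{K_X})\leq c_2\big(I(K)-I(K_X)\big).
\]
Proposition \ref{second} now bounds \eqref{piece}. Summing over the at most $c|\Lambda|$ terms $X$ completes the proof.
\end{proof}

\section{Ergodic method}

Propositions \ref{boundary} and \ref{defect} show that, up to small errors, $I(K)$ is dominated by the sum of its own local decrements. It remains to find a set $K$ that covers all but a thin layer and for which this sum is a small fraction of $I(K)$. This gives our approximation theorem.

\begin{theorem}\label{main}
There is a constant $c$, depending only on $d,q,R,\beta J$, with the following property. Let $\omega\in K_\beta(\alpha^t)$, let $\Lambda\subset\Z^d$ be finite and non-empty, and let $0<\varepsilon\leq1/2$. Put $r:=c\,(\log(|\Lambda|/\varepsilon))^{d+2}$. Then there is a self-adjoint $b\in\A_{\partial_r\Lambda}$ such that
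\[
\Vert b\Vert\leq c|\partial_r\Lambda|,\qquad S(\omega_\Lambda\Vert\gamma_{\Lambda,b})\leq\varepsilon .
\]
In particular, $\Vert\omega_\Lambda-\gamma_{\Lambda,b}\Vert_1\leq\sqrt{2\varepsilon}$.
\end{theorem}

\begin{proof}
It suffices to obtain the bound $3\varepsilon$. Put $L:=\log(|\Lambda|/\varepsilon)$. Choose $m$ with $\kappa<m\leq cL$ so that the last summand in Proposition \ref{defect} is at most $\varepsilon$. By Lemma \ref{kms}(1), choose $C$ with $\delta_C\leq\varepsilon$. For $K\subset K_0$ let
\[
P(K):=\sum_{x\in\Lambda\setminus K}e^{\dep(x)/\ell}>0 .
\]
With $\eta>0$ to be fixed below, let $K$ minimize $(I(K)+\varepsilon)P(K)^\eta$ among all subsets of $K_0$.

Let $X\subset\Lambda$ be a term not contained in $K$, and pick $x_X\in X\setminus K$. The set $K\setminus K_X$ has at most $c\ell^d$ sites, each within distance $2\ell$ of $x_X$. Hence $P(K_X)-P(K)\leq c\ell^de^{\dep(x_X)/\ell}$. Each site lies in at most $c$ terms, so
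\[
\sum_X\big(P(K_X)-P(K)\big)\leq c\ell^dP(K).
\]
Minimality and the inequality $(1+s)^{-\eta}\geq1-\eta s$ give
\[
I(K)-I(K_X)\leq\eta\,(I(K)+\varepsilon)\,\frac{P(K_X)-P(K)}{P(K)} .
\]
Proposition \ref{defect} therefore yields $\mathcal{E}(K)\leq c_3\eta\ell^d(I(K)+\varepsilon)+\varepsilon$, where $c_3$ depends only on $d,q,R,\beta J$. Take $\eta:=1/(2c_3\ell^d)$. By Proposition \ref{boundary}(1),
\[
S(\omega_\Lambda\Vert\gamma_{\Lambda,b_K})+I(K)\leq\tfrac12I(K)+\tfrac52\varepsilon .
\]
Since $I(K)\geq0$, the relative entropy is at most $3\varepsilon$.

To locate $\Lambda\setminus K$, compare $K$ with $K_0$. We have $P(K_0)\leq e^2|\Lambda|$. Minimality and \eqref{Ibound} give
\[
\log P(K)\leq2+\log|\Lambda|+\eta^{-1}\log\Big(1+\frac{2|\Lambda|\log q}{\varepsilon}\Big)\leq cL^{d+1}.
\]
Every $x\in\Lambda\setminus K$ thus satisfies $\dep(x)\leq\ell\log P(K)\leq cL^{d+2}$. The support and the norm of $b:=b_K$ now follow from Proposition \ref{boundary}. The last assertion is Pinsker's inequality.
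\end{proof}

Write $Q_n:=[-n,n]^d\cap\Z^d$. As in \cite{Ueda}, let $\omega^{(2)}$ denote the spherical state on $\A\otimes_{\max}\A^{\mathrm{op}}$ associated with a KMS state $\omega$.

\begin{corollary}\label{limits}
For a state $\omega$ on $\A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\omega\in K_\beta(\alpha^t)$.
\item[(ii)] $\omega$ is the weak$^*$ limit of states $\gamma_{Q_n,b_n}$, where $b_n$ is supported within distance $O((\log n)^{d+2})$ of $Q_n^c$.
\item[(iii)] $\omega$ is the weak$^*$ limit of states $\gamma_{\Lambda_n,b_n}$ with $b_n\in\A_{\partial\Lambda_n}$. Here $\Lambda_n\nearrow\Z^d$ is a fixed sequence, depending only on $d$, with $|\partial\Lambda_n|/|\Lambda_n|\to0$.
\end{itemize}
One can take $\Vert b_n\Vert=O(n^{d-1}(\log n)^{d+2})$ in {\rm(ii)} and $\Vert b_n\Vert=O(|\partial\Lambda_n|)$ in {\rm(iii)}. In both cases, the spherical states of the approximants converge to $\omega^{(2)}$.
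\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply Theorem \ref{main} with $\varepsilon=1/n$.

(i) $\Rightarrow$ (iii): We use cubes with a perforated rim. For large $n$ put
\[
k:=3^n,\qquad r:=\lceil(\log k)^{d+3}\rceil,\qquad\Lambda_n:=Q_k\cup(Q_{k+3r}\setminus2\Z^d).
\]
Then $|\partial\Lambda_n|\leq|Q_{k+3r}\setminus Q_{k-R}|=o(|\Lambda_n|)$. Each site of the rim $\Pi:=\Lambda_n\setminus Q_k$ is within distance $1$ of a point of $2\Z^d\setminus Q_k$. Since $k$ is odd, each site of $Q_k\setminus Q_{k-R}$ is within distance $R$ of such a point. Both sets therefore lie in $\partial\Lambda_n$.

Apply Theorem \ref{main} to $Q:=Q_{k+r}$ with $\varepsilon=1/k$. For large $n$, the resulting $b$ is supported in $Q\setminus Q_k$. Also $|\Pi|/|Q\setminus Q_k|\to3(1-2^{-d})>1$. Hence there is an injection $Q\to\Lambda_n$ fixing $Q_k$ pointwise, which induces an embedding $j:\A_Q\to\A_{\Lambda_n}$. Put
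\[
b_n:=j(H_Q+b)-H_{\Lambda_n}.
\]
The terms contained in $Q_k$ cancel. Thus $b_n\in\A_{\partial\Lambda_n}$ and $\Vert b_n\Vert\leq c|\Pi|\leq c|\partial\Lambda_n|$. On $\A_{Q_k}$ the state $\gamma_{\Lambda_n,b_n}$ agrees with $\gamma_{Q,b}$, which is within $\sqrt{2/k}$ of $\omega$.

(ii) or (iii) $\Rightarrow$ (i): The $n$th approximant $\gamma_n$ is a $\beta$-KMS state for the inner flow $\alpha_n^t$ generated by its Hamiltonian. On any local element, the generators of $\alpha_n^t$ and $\alpha^t$ agree for large $n$. Local elements form a core, so $\alpha_n^t\to\alpha^t$ strongly. Then $\omega$ is a KMS state by \cite[Proposition 5.3.25]{BR}.

Finally, by \cite[Lemma 3.6]{Ueda}, $\gamma_n^{(2)}(x\otimes y^{\mathrm{op}})$ is the value at $i\beta/2$ of the KMS function with boundary values $\gamma_n(x\alpha_n^t(y))$ and $\gamma_n(\alpha_n^t(y)x)$. These are uniformly bounded and converge pointwise to the corresponding values for $\omega$. The Poisson formula for the strip gives the last assertion.
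\end{proof}

\begin{remark}
The element $b_K$ is a general operator on the boundary layer, and we do not claim that it is a sum of local terms. We have not optimized the exponent $d+2$. We do not know whether a layer of bounded width suffices along unperforated cubes.
\end{remark}

\section{Boundary conditions by example}

In the proposal of Israel and Simon, the boundary term is $(\mathrm{id}\otimes\chi)(W_\Lambda)$ for a state $\chi$ on $\A_{\Lambda^c}$. We write $\gamma_\Lambda^\chi$ for the resulting Gibbs state. The counterexamples of \cite{FW} concern finite systems, and so leave open whether these states still produce every phase of a translation-invariant model in the limit. They do not.

Let $d\geq2$ and $\beta=1$. Each site $x$ carries a qubit with Pauli matrix $s_x$, and one further qubit for each of the $2d$ nearest-neighbour edges at $x$. For an edge $e=\{x,y\}$, let $P_e$ be the singlet projection of the two qubits belonging to $e$. Put
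\[
h_e:=g\,\mathbf{1}_{s_x\neq s_y}+\mathbf{1}_{s_x=s_y=1}\,(u-vP_e),\qquad e^u=\frac{e^v+3}4,\qquad v:=4g+2\log4 .
\]
These terms commute, and $u-v/2\geq2g$. Tracing out the qubits of $e$ gives the weight $4$ if $s_x=s_y$, and $4e^{-g}$ otherwise. So the variables $s_x$ form a ferromagnetic Ising model. Choose $g$ so large that its plus and minus measures $\mu^\pm$ have magnetizations $\pm m^*$ with $m^*>0$. The facts about this model used below are in \cite[chapters 3 and 6]{FV}.

Define $\omega^+$ by drawing $s$ from $\mu^+$ and then giving the edges, independently, the densities proportional to $e^{-h_e(s)}$.

\begin{theorem}\label{example}
The state $\omega^+$ is a translation-invariant extreme KMS state with $\omega^+(s_0)=m^*$. On the other hand, $\gamma_\Lambda^\chi(s_0)\leq-m^*$ for every finite $\Lambda\ni0$ and every state $\chi$ on $\A_{\Lambda^c}$. Hence $\omega^+$ is not a thermodynamic limit of the states $\gamma_\Lambda^\chi$, nor of mixtures of them.
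\end{theorem}

\begin{proof}
The state $\omega^+$ is the limit of the states $\gamma_{Q_n,b_n}$ with $b_n=-t_n\sum_{x\in\partial Q_n}s_x$, when $t_n\to\infty$ fast enough. So it is a KMS state by Corollary \ref{limits}. It is translation invariant because $\mu^+$ is. For $a,a'$ with well-separated supports, $\omega^+(aa')$ is the $\mu^+$-expectation of the product of their conditional expectations given $s$. Tail triviality of $\mu^+$ then gives clustering, uniformly over contractions $a'$ supported far from $a$. Thus $\omega^+$ is a factor state, and hence extreme \cite[Theorems 2.6.10 and 5.3.30]{BR}.

Now let $e=\{x,y\}$ with $x\in\Lambda$ and $y\notin\Lambda$, and put $t:=\chi(\mathbf{1}_{s_y=1})$. The operator $(\mathrm{id}\otimes\chi)(h_e)$ commutes with $s_x$. Apart from $s_x$, it involves only the qubit of $e$ at $x$, which occurs in no other term. On $\{s_x=-1\}$ it equals $gt$. The expectation of $P_e$ in a product state is at most $1/2$. Therefore, on $\{s_x=1\}$, the operator is at least
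\[
g(1-t)+t(u-v/2)\geq gt+g .
\]
After tracing out that qubit, the weight of $s_x=1$ is at most $e^{-g}$ times the weight of $s_x=-1$. The minus boundary condition gives exactly the ratio $e^{-g}$.

Under $\gamma_\Lambda^\chi$, the spins $s_x$ thus form an Ising model whose boundary fields are at least as negative as those of the minus boundary condition. The FKG inequality gives $\gamma_\Lambda^\chi(s_0)\leq\mu^-_\Lambda(s_0)\leq\mu^-(s_0)=-m^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABL} L. Affonso, R. Bissacot and M. Laca, Quantum statistical mechanics via boundary conditions. A groupoid approach to quantum spin systems, arXiv:2211.06520.
\bibitem{Araki} H. Araki, Relative entropy for states of von Neumann algebras II, Publ. RIMS 13 (1977), 173--192.
\bibitem{AI} H. Araki and P. D. F. Ion, On the equivalence of KMS and Gibbs conditions for states of quantum lattice systems, Comm. Math. Phys. 35 (1974), 1--12.
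\bibitem{AS} H. Araki and G. L. Sewell, KMS conditions and local thermodynamical stability of quantum lattice systems, Comm. Math. Phys. 52 (1977), 103--109.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1, 2}, second edition, Springer, 1987, 1997.
\bibitem{CV} E. A. Carlen and A. Vershynina, Recovery map stability for the data processing inequality, J. Phys. A 53 (2020), 035204.
\bibitem{CR} C.-F. Chen and C. Rouz\'e, Quantum Gibbs states are locally Markovian, arXiv:2504.02208.
\bibitem{Coquille} L. Coquille, Examples of DLR states which are not weak limits of finite volume Gibbs measures with deterministic boundary conditions, J. Stat. Phys. 159 (2015), 958--971.
\bibitem{FW} M. Fannes and R. F. Werner, Boundary conditions for quantum lattice systems, arXiv:cond-mat/9504090.
\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.
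\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, second edition, de Gruyter, 2011.
\bibitem{Israel} R. B. Israel, \emph{Convexity in the Theory of Lattice Gases}, Princeton University Press, 1979.
\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, Ann. Henri Poincar\'e 19 (2018), 2955--2978.
\bibitem{KB} K. Kato and F. G. S. L. Brand\~ao, Quantum approximate Markov chains are thermal, Comm. Math. Phys. 370 (2019), 117--149.
\bibitem{Kuwahara} T. Kuwahara, Clustering of conditional mutual information and quantum Markov structure at arbitrary temperatures, Phys. Rev. X 15 (2025), 041010.
\bibitem{XF} Nguyen Tong Xuan and R. Fern\'andez, High-temperature cluster expansion for classical and quantum spin lattice systems with multi-body interactions, arXiv:2307.10742.
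\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{Pettinari} L. Pettinari, A finite-range, translation-invariant counterexample to weak Gibbsianity, arXiv:2610.41871.
\bibitem{Petz} D. Petz, Quasi-entropies for states of a von Neumann algebra, Publ. RIMS 21 (1985), 787--800.
\bibitem{Simon} B. Simon, \emph{The Statistical Mechanics of Lattice Gases, Vol. I}, Princeton University Press, 1993.
\bibitem{Ueda} Y. Ueda, Spherical representations of $C^*$-flows I, arXiv preprint, October 2020.
\bibitem{Wesle} M. Wesle, A counterexample to the weak Gibbs and regularity conjectures, arXiv:2611.06617.
\bibitem{Yang} T. H. Yang, Improved estimate of local Markovianity for quantum Gibbs states, arXiv:2609.38007.
\end{thebibliography}

\end{document}
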